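# Growth at Infinity and Optimal Rates for the Kuramoto–Sivashinsky Equation on the Infinite Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Kuramoto–Sivashinsky equation on the line with no condition at infinity. We prove that every smooth solution grows at most linearly in $x$. Conversely, every initial condition of at most linear growth has exactly one solution, and its lifespan is the one predicted by the inviscid Burgers equation. In particular, all bounded and all sublinear data have global solutions. We then find the optimal exponential growth rate of arbitrarily large $L^2$ perturbations of profiles and of periodic stationary solutions: it is the spectral bound of the linearization at infinity. The main tool is a local gradient estimate for the integrated equation which is uniform in the inviscid limit.

## 1. Introduction

The Kuramoto–Sivashinsky equation

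$$\mu_t=-\mu_{xxxx}-\mu_{xx}-\tfrac12(\mu^2)_x,\qquad \mu(x,0)=\mu_0(x),\tag{1}$$

has no maximum principle, and its theory starts instead from the fact that the nonlinearity drops out of the $L^2$ balance. For periodic solutions, there is a long sequence of bounds in terms of the period [NST, CEES, GO, Ot, GJO, IKX]. On the line, data in $L^2$ have global solutions [Ta]. Their sup norm was bounded exponentially in [GMP], and recently by $C(1+\log t)^{13}$ in [LKQZ].

For data which do not decay, the energy is infinite. Van Baalen and Eckmann [BE] treated $\mu_0\in\psi+L^2$, where $\psi$ is a profile with limits $\pm Y$ or a periodic stationary solution. They constructed a global solution with $\|\mu(t)-\psi\|_2\le Ce^{\beta t}$. Their rate depends on the size of $\psi$; for the arctangent profile their proof gives $\frac34+\frac{2Y}{\pi}$. This leaves two questions. What behavior at infinity does (1) allow? And what is the true rate?

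We answer both. The first answer is the same as for the viscous Burgers equation, where it comes from the Cole–Hopf transformation and Widder's theorem on positive temperatures [Ho, Wi]. Neither is available for (1). The uniqueness we obtain is a nonlinear effect, since already $\mu_t=-\mu_{xxxx}$ has nonzero smooth solutions with zero initial condition (see [SW]).

The idea is to use the *height* $h$, defined up to a constant by

$$h_x=\mu,\qquad h_t+\tfrac12h_x^2+h_{xx}+h_{xxxx}=0 .\tag{2}$$

Local averages of $h$ are subsolutions of the inviscid equation $h_t+\frac12h_x^2=0$, up to an error which does not depend on the solution. This forces $h=O(x^2)$. In the other direction, an energy weighted by a function of $h$ shows that $h$ can hardly cross a concave inviscid solution. So $h$ is locally close to the Hopf–Lax formula. Repeating this on all scales bounds $\mu$ by the square root of the oscillation of $h$. The resulting bound $\mu=O(|x|)$ is just sufficient for uniqueness.

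Several ingredients have precedents. The averaging resembles Moser's logarithmic estimate [Mo]. Testing the energy balance with a function of the height is the div–curl argument of [DOW, GO], and [LO] derives from it a quantitative comparison principle for Lipschitz inviscid solutions. A Hopf–Lax comparison for (2) is proved in [LKQZ] under a global bound on $\mu$; here we need one which is local and assumes no bound on $\mu$. The iteration over scales follows the pattern of [AL, AS].

**Definition 1.1.** A *solution on $(0,T)$* is any $\mu\in C^\infty(\mathbf R\times(0,T))$ satisfying the differential equation (1). It has *initial condition* $\mu_0$ if $\mu(t)\to\mu_0$ in $L^2_{\rm loc}$ as $t\to0$. We denote by $\mathcal X\supset L^2_{\rm ul}\supset L^\infty$ the spaces with norms

$$\|f\|_{\mathcal X}=\sup_{R\ge1}R^{-3/2}\|f\|_{L^2(-R,R)},\qquad \|f\|_{\rm ul}=\sup_{j\in\mathbf Z}\|f\|_{L^2(j,j+1)} .$$

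For $\mu_0\in\mathcal X$ we define $h_0$ and $T_*\in(0,\infty]$ by

$$h_0(x)=\int_0^x\mu_0,\qquad \frac1{T_*}=\max\Big(0,\ \limsup_{|x|\to\infty}\frac{-2h_0(x)}{x^2}\Big).$$

Finally, $Q_tf(x)=\inf_y\big[f(y)+(x-y)^2/2t\big]$ is the Hopf–Lax semigroup, and $\langle x\rangle=\sqrt{1+x^2}$.

**Remark 1.2.** Since $|h_0|\le\|\mu_0\|_{\mathcal X}\langle x\rangle^2$, we do have $T_*>0$. Nothing is assumed about a solution as $|x|\to\infty$.

**Theorem 1.3.**

1. *Every solution on $(0,T)$ satisfies $|\mu(x,t)|\le C\langle x\rangle$ for $t$ in any compact subset of $(0,T)$, with $C$ depending on the solution and the subset.*
2. *Let $\mu_0\in\mathcal X$. A solution on $(0,T)$ with initial condition $\mu_0$ exists if and only if $T\le T_*$, and it is unique.*
3. *For this solution and $0<t<T_*$, one has $\int_0^x\mu(y,t)\,dy=Q_th_0(x)+o(x^2)$ as $|x|\to\infty$.*

By the first assertion, $\mathcal X$ contains every state which any solution can reach. For example, $\mu_0=x\sin x$ has a global solution, while $\mu_0=-x+f$ has lifespan exactly $1$ for every bounded $f$. For data outside $\mathcal X$ we only obtain a necessary condition for existence (Remark 4.1).

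Now let $\psi_-$ and $\psi_+$ be smooth periodic stationary solutions, possibly constant. Let $\psi=\psi_\pm$ for $\pm x>0$. On $L^2(\mathbf R)$ put

$$\mathcal L_\pm f=-f''''-f''-(\psi_\pm f)',\qquad \lambda=\max_\pm\ \sup\operatorname{Re}\operatorname{spec}\mathcal L_\pm .$$

**Theorem 1.4.** *For every $\nu_0\in L^2$, the solution with initial condition $\psi+\nu_0$ satisfies*

$$\limsup_{t\to\infty}\frac1t\log\|\mu(t)-\psi\|_2\le\lambda .$$

*Equality holds for all $\nu_0$ in a dense $G_\delta$ subset of $L^2$. If $\nu_0$ has compact support, then $\|\mu(t)-\psi\|_2$ grows at most polynomially.*

This covers both cases of [BE]. For profiles, $\psi_\pm=\pm Y$ and $\lambda=\max(k^2-k^4)=\frac14$, whatever the size and sign of $Y$. Around a spectrally stable periodic solution, $\lambda=0$, and no $L^2$ perturbation grows exponentially, however large it is. Nonlinear stability results such as [BJNRZ] concern small perturbations.

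The conservation of limits found in [BE] also holds without any $L^2$ condition.

**Corollary 1.5.** *Let $\mu_0\in L^2_{\rm ul}$ and suppose $\|\mu_0-\psi_\pm\|_{L^2(x,x+1)}\to0$ as $x\to\pm\infty$. Then $\partial_x^j(\mu-\psi_\pm)(x,t)\to0$ as $x\to\pm\infty$, for all $t>0$ and $j\ge0$.*

*Proof.* Here $T_*=\infty$. Apply (13) below to the solutions $\mu$ and $\psi_\pm$, and let $y\to\pm\infty$. This gives convergence in $L^2(y,y+1)$. All derivatives of $\mu(t)$ are bounded by Proposition 5.1, so interpolation gives the assertion. ∎

## 2. Scaling, Local Estimates

Let $h$ be a height of a solution. If the solution has an initial condition, then $h$ extends continuously to $t=0$, because (2) bounds the time derivative of its smooth local averages. We then normalize $h(\cdot,0)=h_0$.

We embed (2) in the family

$$h_t+\tfrac12h_x^2+\alpha h_{xx}+\varepsilon h_{xxxx}=0,\qquad 0<\varepsilon\le1,\quad 0\le\alpha\le\sqrt\varepsilon,\tag{3}$$

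and write $u=h_x$. A solution of (3) on $I\times[t_0,t_1]$ is understood to be continuous, smooth for $t>t_0$, with $u\in C([t_0,t_1];L^2(I))$. *Constants in this section do not depend on $\alpha$ or $\varepsilon$.*

To *rescale by $(\ell,\tau)$* at $(x_0,t_0)$ means to pass to $\tau\ell^{-2}h(x_0+\ell x,t_0+\tau t)$. This replaces $(\alpha,\varepsilon)$ by $(\alpha\tau/\ell^2,\varepsilon\tau/\ell^4)$. The family is preserved if $\tau\le1$ and $\varepsilon\tau\le\ell^4$.

Let $\rho=c(1-x^2)_+^6$ have integral $1$. Put $\rho_r=r^{-1}\rho(\cdot/r)$ and $a_r=\rho_r*h$, with convolution in $x$.

**Lemma 2.1.** *For $0<r\le1$ and $s<t$, provided $a_r$ is defined on the segment from $(y,s)$ to $(x,t)$,*

$$a_r(x,t)\le a_r(y,s)+\frac{(x-y)^2}{2(t-s)}+C\varepsilon r^{-6}(t-s),$$

*where $C$ is an absolute constant.*

*Proof.* Let $v$ be the speed of the segment and $q=\alpha\rho_r'+\varepsilon\rho_r'''$. With the kernels centered on the segment, the derivative of $a_r$ along it is

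$$\int\big[(v\rho_r+q)u-\tfrac12\rho_ru^2\big]\le\int\frac{(v\rho_r+q)^2}{2\rho_r}=\frac{v^2}2+\int\frac{q^2}{2\rho_r}\le\frac{v^2}2+C\varepsilon r^{-6}.\qquad∎$$

**Lemma 2.2.** *Let $h$ solve (3) on $I\times[t_0,t_1]$ with $|h|\le A$. Let $J$ be a compact interval in the interior of $I$, and let $t_0<s\le t_1$. Then*

$$\sup_{s\le t\le t_1}\int_Ju^2+\varepsilon\int_s^{t_1}\!\!\int_Ju_{xx}^2\le C.\tag{4}$$

*Here $C$ depends only on $A,I,J$, an upper bound for $t_1-t_0$, and a lower bound for $s-t_0$. If also $\|u(t_0)\|_{L^2(I)}\le A$, one may take $s=t_0$.*

*Proof.* Choose a smooth cutoff $0\le\varphi\le1$, equal to $1$ on $J\times[s,t_1]$ and vanishing near $\partial I$. In the first case let it vanish near $t_0$; in the second take it independent of $t$. Set

$$\zeta=\varphi^6,\quad p=\|\varphi u\|_6,\quad q=\|\varphi^2u_x\|_3,\quad N=1+\|\varphi^3u_{xx}\|_2,\quad F=\int\zeta u^4 .$$

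Integration by parts and Hölder's inequality give

$$p^6=-\int h(\zeta u^5)_x\le C(p^4q+p^5),\qquad q^3=-\int u(\zeta u_x|u_x|)_x\le C(pqN+pq^2).$$

Hence $p^2\le C(q+1)$ and $q^2\le C(pN+p^2)$, so that

$$p\le CN^{1/3},\qquad q\le CN^{2/3}.\tag{5}$$

For a weight $W$ with compact support in $x$, we have

$$\frac{d}{dt}\int\frac{Wu^2}2=\int\Big[\frac{W_tu^2}2+\frac{W_xu^3}3-\alpha Wuu_{xx}-\varepsilon(Wu)_{xx}u_{xx}\Big].$$

Take $W=(K-h)\zeta$ with a constant $K\ge A+1$. By (3), the right side becomes

$$-\frac F{12}-\varepsilon K\int(\zeta u)_{xx}u_{xx}+\varepsilon\int\big[(h\zeta u)_{xx}-\tfrac12(\zeta u^2)_x\big]u_{xx}+\mathcal R,$$

where

$$\mathcal R=\int(K-h)\big(\tfrac12\zeta_tu^2+\tfrac13\zeta_xu^3-\alpha\zeta uu_{xx}\big)-\frac\alpha6\int\zeta_xu^3 .$$

By (5), the second term is at most $-\frac12\varepsilon KN^2+C\varepsilon KN^{5/3}$. The bracket in the third is bounded by

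$$C\varphi^3\big(\varphi^3|u_{xx}|+\varphi^3|uu_x|+\varphi^2|u_x|+\varphi^2u^2+\varphi|u|\big).$$

So the third term is at most $C_1\varepsilon N^2$, with $C_1$ independent of $K$. Finally, $|\mathcal R|\le C_K(F^{1/2}+F^{3/4}+\sqrt\varepsilon NF^{1/4})$.

Choose $K=A+2C_1+4$. Young's inequality then gives $\frac d{dt}\int\frac12Wu^2\le C-\varepsilon N^2$. Since $W\ge\zeta$, integrating proves (4). ∎

The next lemma passes from averages to pointwise values.

**Lemma 2.3.** *Let $h$ solve (2) on $[x_0-2,x_0+2]\times[t_0,t_1]$. Assume $|a_r(x,t)|\le Ar^{-6}$ for $|x-x_0|\le1$, $t_0\le t\le t_1$ and $0<r\le1$. Then, with an absolute constant $C$,*

$$|h(x_0,t)|\le C(1+A)\min(1,t-t_0)^{-6}.$$

*If also $\|u(t_0)\|_{L^2(x_0-2,x_0+2)}\le A$, the last factor can be omitted.*

*Proof.* Put $d=\min(1-|x-x_0|,\,t-t_0)$ in the first case and $d=1-|x-x_0|$ in the second. Let $(x,t)$ maximize $d^6|h|$ over $[x_0-1,x_0+1]\times[t_0,t_1]$. Write $d$ and $H$ for the values of $d$ and $|h|$ there. It suffices to prove $d^6H\le C(1+A)$, so assume $d^6H\ge4(1+A)$.

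Let $\ell=d/2$ and $\tau=\ell^2/H\le d/2$. Then $|h|\le64H$ on $[x-\ell,x+\ell]\times[\max(t_0,t-\tau),t]$. Rescaling by $(\ell,\tau)$ gives a solution of (3), bounded by $64$, with $\varepsilon=1/(H\ell^2)\le1$. If the rectangle reaches $t_0$, we are in the second case, and the rescaled initial energy is at most $\ell A^2/H^2\le1$.

In either case Lemma 2.2 bounds the rescaled $L^2$ norm of $u$ at the final time. Thus $|h(y,t)-h(x,t)|\le H/2$ for $|y-x|\le c\ell$, with $c$ absolute. It follows that $H/2\le|a_{c\ell}(x,t)|\le A(c\ell)^{-6}$. ∎

We now compare $h$ with the inviscid solutions

$$P(x,t)=m-\frac{(x-\xi)^2}{2(S-t)} .\tag{6}$$

**Lemma 2.4.** *Let $h$ solve (3) on $J\times[s,t_1]$. Suppose that $|h|$, $|m|$, $|\xi|$, $t_1-s$ and the left side of (4) are at most $A$, and that $S-t_1\ge\sigma$ for some $\sigma\in(0,1]$. If $h\ge P$ for $t=s$ and for $x\in\partial J$, then everywhere*

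$$h\ge P-C\sigma^{-4/5}\varepsilon^{1/40},\qquad C=C(A,J).$$

*Proof.* Put $g=h-P$, $v=g_x$, $b=P_x$ and $\omega=-b_x=1/(S-t)$. Then

$$g_t=-\tfrac12v^2-bv-\alpha u_x-\varepsilon v_{xxx},\qquad v_t=-(v+b)v_x+\omega v-\alpha v_{xx}-\varepsilon v_{xxxx}.$$

Let $G(g)=g_-^3$, where $g_-=\max(-g,0)\le2A$, and let $E=\frac12\int_JG(g)v^2$. The functions $G,G',G''$ vanish on $\partial J$, so integration by parts yields

$$\dot E=\frac1{12}\int G'v^4+\omega E-\int G\,(\varepsilon v_{xx}^2+\alpha vv_{xx})+\mathcal R,$$

$$\mathcal R=-\frac\alpha2\int G'v^2u_x-\varepsilon\int\big(\tfrac12G''v^3+2G'vv_x\big)v_{xx}.$$

The first term is nonpositive. The third is at most $\frac{\alpha^2}{4\varepsilon}\int Gv^2\le E/2$.

Let $N=1+\|u_{xx}\|_{L^2(J)}$, and note that $v_{xx}=u_{xx}$. By (4) and interpolation on $J$,

$$\|v\|_2\le C/\sigma,\qquad \|v\|_\infty\le CN^{1/4}/\sigma,\qquad \|u_x\|_2+\|v_x\|_2\le CN^{1/2}/\sigma .$$

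Thus $|\mathcal R|\le C\sigma^{-3}(\varepsilon^{1/2}N^{3/4}+\varepsilon N^{7/4})$. Since $\int N^2dt\le C/\varepsilon$, we get $\int|\mathcal R|\,dt\le C\sigma^{-3}\varepsilon^{1/8}$.

Now $E(s)=0$ and $\exp\int\omega\,dt\le C/\sigma$. Gronwall's inequality gives $E\le C\sigma^{-4}\varepsilon^{1/8}$. The lemma follows from

$$\max_Jg_-^{5/2}\le\tfrac52\int_Jg_-^{3/2}|v|\le CE^{1/2}.\qquad∎$$

Let $\mathcal B=[-5,5]\times[-2,0]$.

**Proposition 2.5.** *Let $h$ solve (3) on $\mathcal B$ with $|h|\le1$, and put*

$$w(x,t)=\min_{|y|\le4}\Big[h(y,-1)+\frac{(x-y)^2}{2(t+1)}\Big].$$

*Then $|h-w|\le C_*\varepsilon^{1/72}$ on $[-1,1]\times[-\frac12,0]$, with $C_*$ absolute.*

*Proof.* Apply Lemma 2.2 with $J=[-\frac92,\frac92]$ and $s=-1$. For $r\le\frac12$ it gives $|h-a_r|\le Cr^{1/2}$ on $[-4,4]\times[-1,0]$. Lemma 2.1 then gives $h\le w+C(r^{1/2}+\varepsilon r^{-6})$. The choice $r=\frac12\varepsilon^{2/13}$ proves the upper bound.

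For the lower bound at $(\xi,t)$, let $\sigma=\varepsilon^{1/72}$ and $S=t+\sigma$. In (6) take

$$m=\min_{|y|\le4}\Big[h(y,-1)+\frac{(y-\xi)^2}{2(S+1)}\Big].$$

Then $|m|\le1$ and $m\ge w(\xi,t)-C\sigma$. We have $P\le h$ on $[-4,4]$ at time $-1$, and $P\le1-\frac94<h$ at $x=\pm4$. Lemma 2.4 on $[-4,4]\times[-1,t]$ gives $h(\xi,t)\ge m-C\sigma^{-4/5}\varepsilon^{1/40}=m-C\sigma$. ∎

**Lemma 2.6.** *Let $h$ solve (3) on $\mathcal B$ with $|h|\le1$ and $\varepsilon\ge\varepsilon_*>0$. Then $|\partial_x^jh(x,0)|\le C(j,\varepsilon_*)$ for $|x|\le1$ and all $j$.*

*Proof.* By (4), $u$ is locally bounded in $L^\infty_tL^2_x\cap L^2_tH^2_x\subset L^{10}_{x,t}$. Hence $h_t+\alpha h_{xx}+\varepsilon h_{xxxx}=-u^2/2$ is locally bounded in $L^5$. The interior $L^p$ estimate for uniformly parabolic equations [So] bounds $h_t$ and $h_{xxxx}$ in $L^5$, and therefore bounds $u$ in a Hölder norm. Repeated use of the interior Schauder estimates [So] finishes the proof. ∎

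The following is our main estimate.

**Proposition 2.7.** *There are absolute constants $\eta_0,C>0$ with the following property. Let $H>0$, $0<\tau\le1$ and $\ell=\max(\sqrt{H\tau/\eta_0},\tau^{1/4})$. If $h$ solves (2) and has oscillation at most $H$ on $[x-5\ell,x+5\ell]\times[t-2\tau,t]$, then*

$$|\mu(x,t)|\le C\sqrt{H/\tau}.$$

*Proof.* We first show that a solution of (3) with $\operatorname{osc}_{\mathcal B}h\le\eta_0$ satisfies $|u(0,0)|\le C$. Write $z=(x,t)$ and $|z|=|x|+|t|$. The function $h^{(k)}(z)=5^k(h(5^{-k}z)-h(0))$ solves (3) with $\varepsilon_k=125^k\varepsilon$, as long as $\varepsilon_k\le1$. Given $\varepsilon_*\le1/125$, let $k_*$ be the first $k\ge0$ with $\varepsilon_k>\varepsilon_*$. Define

$$V_0=0,\qquad V_{k+1}=V_k+2\sqrt{\eta_k},\qquad \eta_{k+1}=10C_*\varepsilon_k^{1/72}.$$

Summing a geometric series gives $V_k\le2\sqrt{\eta_0}+C\varepsilon_*^{1/144}$ for $k\le k_*$. Fix $\eta_0$ and $\varepsilon_*$ so small that $V_k,\eta_k\le\frac1{10}$ for these $k$. We claim that for $k\le k_*$,

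$$|h^{(k)}(z)-h^{(k)}(z')|\le V_k|z-z'|+\eta_k\qquad(z,z'\in\mathcal B).\tag{7}$$

For $k=0$ this is the hypothesis. If it holds for some $k<k_*$, then $|h^{(k)}|\le1$, and Proposition 2.5 applies to $h^{(k)}$. Let $y$ be a minimizer in $w(x,t)$, with $(x,t)\in[-1,1]\times[-\frac12,0]$. If $|x-y|\ge\sqrt{\eta_k}$, compare $y$ with the point obtained by moving it a distance $\sqrt{\eta_k}$ towards $x$. By (7), this gives

$$\frac{|x-y|}{t+1}\le V_k+\sqrt{\eta_k}+\frac{\sqrt{\eta_k}}{2(t+1)}\le V_{k+1}.$$

If $|x-y|<\sqrt{\eta_k}$, the left side is again at most $V_{k+1}$. So the Lipschitz function $w$ satisfies $|w_x|\le V_{k+1}$ and $|w_t|\le\frac12V_{k+1}^2\le V_{k+1}$ almost everywhere. Since $h^{(k+1)}(z)=5h^{(k)}(z/5)$, Proposition 2.5 gives (7) for $k+1$.

In particular $|h^{(k_*)}|\le1$, and Lemma 2.6 bounds $h^{(k_*)}_x(0,0)=u(0,0)$.

Now rescale the given solution by $(\ell,\tau)$. Its oscillation becomes at most $\eta=H\tau/\ell^2\le\eta_0$, and $\mu(x,t)=(\ell/\tau)u(0,0)$. If $\ell=\sqrt{H\tau/\eta_0}$, we are done. Otherwise $\varepsilon=1$, and Lemma 2.6 bounds $u_x$. Taylor's formula then gives $|u(0,0)|\le C\sqrt\eta$, which is again the assertion. ∎

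## 3. The Cauchy Problem in $\mathcal X$

We will often rescale a solution of (2) by $(R,1)$ with $R\ge1$:

$$\tilde h(x,t)=R^{-2}h(Rx,t),\qquad \varepsilon=R^{-4}.\tag{8}$$

This does not increase the $\mathcal X$ norm of the initial condition.

**Lemma 3.1.** *Let $h$ solve (2) on $\mathbf R\times[0,T]$ with $|h|\le A\langle x\rangle^2$. Then*

$$|\mu|\le C\langle x\rangle t^{-1/2},\qquad |\partial_x^j\mu|\le C_j(\langle x\rangle+t^{-1/4})^{j+3}.\tag{9}$$

*If also $\|\mu_0\|_{\mathcal X}\le A$, then $\|\mu(t)\|_{\mathcal X}\le C$. The constants depend only on $A$, $T$ and $j$.*

*Proof.* Use Proposition 2.7 with $H=10A\langle x\rangle^2$ and $\tau=\min(t/3,\tau_0)$, where $\tau_0=\tau_0(A)$ is so small that $5\ell\le\langle x\rangle$. This gives the first bound. For the second, rescale by $(\ell,\ell^4)$, with $\ell=c/(\langle x\rangle+t^{-1/4})$ and $c=c(A)$ small, and use Lemma 2.6. For the last, apply Lemma 2.2 to (8) with $I=[-2,2]$, $J=[-1,1]$ and $s=0$. ∎

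Next we estimate differences. The weight in (11) is the classical one for linear fourth order equations [Ei].

**Lemma 3.2.** *Let $\mu_1,\mu_2$ be solutions satisfying all conclusions of Lemma 3.1. Put $w=\mu_1-\mu_2$ and $b=\frac12(\mu_1+\mu_2)$. Let $\Phi(x,t)\ge|x|-C$ and $p(x,t)\ge1$ be smooth for $t>0$, with polynomially bounded derivatives, and suppose*

$$|b|\le p^3,\qquad|\Phi_x|\le p,\qquad|\Phi_{xx}|\le p^2,\qquad|p_x|\le p^2 .$$

*Then, with an absolute constant $C_0$,*

$$\frac12\frac d{dt}\int e^{-2\Phi}w^2\le\int(C_0p^4-\Phi_t)\,e^{-2\Phi}w^2 .\tag{10}$$

*Moreover, there is $t_0>0$, depending only on the constant in (9), such that for $t\le\min(t_0,T)$,*

$$\int e^{-4\langle x\rangle^{4/3}}w(x,t)^2dx\le\int e^{-2\langle x\rangle^{4/3}}w(x,0)^2dx .\tag{11}$$

*Proof.* We have $w_t=-w_{xxxx}-w_{xx}-(bw)_x$, and (9) justifies all integrations by parts. With $W=e^{-2\Phi}$, put

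$$Z=\int Wp^4w^2,\qquad I=\int Wp^2w_x^2,\qquad D=\int Ww_{xx}^2 .$$

Since $|W_x|\le2pW$ and $|W_{xx}|\le6p^2W$,

$$\frac12\frac d{dt}\int Ww^2+\int\Phi_tWw^2\le-D+2Z+\sqrt{IZ}+7\sqrt{DZ}+4\sqrt{ID}.$$

One integration by parts gives $I\le\sqrt{DZ}+4\sqrt{IZ}$, whence $I\le2\sqrt{DZ}+16Z$. Young's inequality now gives (10).

For (11), take $K$ large and

$$p=Kt^{-1/6}\langle x\rangle^{1/3},\qquad \Phi=(1+3C_0K^4t^{1/3})\langle x\rangle^{4/3}.$$

By (9), the hypotheses hold as long as $t\le1$ and $3C_0K^4t^{1/3}\le1$. Also $\Phi_t=C_0p^4$, so $\int Ww^2$ is nonincreasing. It is continuous at $t=0$ because $w$ is bounded in $\mathcal X$ and continuous in $L^2_{\rm loc}$. ∎

Recall that every datum in $L^2$ has a solution in $C([0,\infty);L^2)$ which is smooth for $t>0$ ([Ta]; see also [LKQZ, Section 4.2]). Given $\mu_0\in\mathcal X$, let $\mu^n$ be the solution with datum $\mu_0\mathbf 1_{[-n,n]}$, and $h^n$ its height. Fix $T<T_1<T_2<T_*$. By the definition of $T_*$, there is $K_0$ with

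$$h_0(x)\ge-K_0-\frac{x^2}{2T_2}.\tag{12}$$

The same inequality holds for each $h^n(\cdot,0)$, which equals $h_0$ on $[-n,n]$ and is constant on either side.

**Proposition 3.3.** *One has $|h^n|\le C\langle x\rangle^2$ on $\mathbf R\times[0,T]$, where $C$ depends only on $T,T_1,T_2,K_0$ and a bound for $\|\mu_0\|_{\mathcal X}$.*

*Proof.* Write $h=h^n$. This function is bounded on $\mathbf R\times[0,T]$, since $h(\cdot,0)$, $h-a_1$ and $\partial_ta_1$ are. Let $P_1=-x^2/(2(T_1-t))$. Then $P_1-h$ attains its maximum $k\ge0$ at some point $(x_1,t_1)$.

We bound $a_r$ from below by $h\ge P_1-k$, and from above by Lemma 2.1 with $s=0$ and $y=x$. This gives $|a_r|\le C(k+\langle x\rangle^2)r^{-6}$. Lemma 2.3 then yields

$$|h|\le C(k+\langle x\rangle^2).$$

It remains to bound $R=(k+x_1^2)^{1/2}$, and we may assume $R\ge1$.

Rescale as in (8), which leaves $P_1$ unchanged. Put $\kappa=k/R^2$ and $y_1=x_1/R$, so that $\kappa+y_1^2=1$. Then $|\tilde h|\le C\langle x\rangle^2$, and $\tilde h\ge P_1-\kappa$ with equality at $(y_1,t_1)$. The characteristic of $P_1$ through this point is

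$$\gamma(t)=y_1\frac{T_1-t}{T_1-t_1},\qquad |y_1|\le|\gamma(0)|\le L_0:=\frac{T_1}{T_1-T}.$$

We lift $P_1-\kappa$ near $\gamma$. Let $c_0=\frac1{2T_1}-\frac1{2T_2}>0$. Choose $S\in(T,T_1)$ so close to $T_1$ that the increasing function $\delta(t)=\frac1{2(S-t)}-\frac1{2(T_1-t)}$ satisfies $\delta_0:=\delta(0)\le\min(1,c_0)$. Define

$$P=P_1-\kappa+\tfrac14\delta_0-\delta(t)(x-\gamma(t))^2 .$$

Expanding in powers of $x-\gamma(t)$ shows that $P$ has the form (6), with $\xi=\gamma(S)$ and $m=-\kappa+\frac14\delta_0-\frac12\dot\gamma^2(T_1-S)$. Both are bounded independently of $R$.

At $x=\pm(L_0+1)$ we have $P\le P_1-\kappa\le\tilde h$. At $t=0$, (12) gives

$$\tilde h-P\ge\kappa+c_0x^2+\delta_0(x-\gamma(0))^2-\frac{\delta_0}4-\frac{K_0}{R^2}\ge\frac{\delta_0}2(\kappa+y_1^2)-\frac{\delta_0}4-\frac{K_0}{R^2}=\frac{\delta_0}4-\frac{K_0}{R^2}.$$

If $R^2\ge4K_0/\delta_0$, we can therefore apply Lemmas 2.2 and 2.4 with $J=[-L_0-1,L_0+1]$ and $s=0$. They give

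$$\tfrac14\delta_0=(P-\tilde h)(y_1,t_1)\le CR^{-1/10}.$$

Hence $R$ is bounded. ∎

## 4. Proof of Theorem 1.3

*Linear growth.* Let $\mu$ be any solution on $(0,T)$, and fix $0<s_0<t_0<t_1<s_1<T$. For $t\in[t_0,t_1]$, two applications of Lemma 2.1 give

$$a_r(0,s_1)-\frac{x^2}{2(s_1-t)}-Cr^{-6}\le a_r(x,t)\le a_r(0,s_0)+\frac{x^2}{2(t-s_0)}+Cr^{-6}.$$

The numbers $a_r(0,s_i)$ are bounded uniformly in $r\le1$, because $h$ is continuous. Hence $|a_r|\le C\langle x\rangle^2r^{-6}$. By Lemma 2.3, $|h|\le C\langle x\rangle^2$ for $t$ in compact subsets of $(t_0,t_1]$. Lemma 3.1, with a shifted time origin, proves the first assertion.

*Uniqueness.* Suppose that $\mu$ has initial condition $\mu_0\in\mathcal X$. The lower bound above holds on all of $[0,t_1]$, and the upper bound can be replaced by $a_r(x,0)+Cr^{-6}$. The second case of Lemma 2.3 gives $|h|\le C\langle x\rangle^2$ on $\mathbf R\times[0,t_1]$. So every such solution satisfies the conclusions of Lemma 3.1 on $[0,t_1]$. By (11), two of them agree on an initial time interval. Restarting finitely many times shows that they agree on $[0,t_1]$, and $t_1<T$ is arbitrary.

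*Necessity of $T\le T_*$.* For every $t\in(0,T)$, Lemma 2.1 gives $a_1(x,0)\ge-x^2/2t-C(t)$. Since $|h_0-a_1(\cdot,0)|\le C\langle x\rangle^{3/2}$, it follows that $1/T_*\le1/t$.

*Existence.* Let $T<T_*$. By Proposition 3.3, the $\mu^n$ satisfy the conclusions of Lemma 3.1 on $[0,T]$, uniformly in $n$. A subsequence therefore converges locally, with all derivatives, to a solution on $(0,T)$ obeying the same bounds. By (11), the sequence is Cauchy in $C([0,t_0];L^2_{\rm loc})$ for some $t_0>0$, so the limit has initial condition $\mu_0$. By uniqueness, the solutions for different $T$ fit together to a solution on $(0,T_*)$.

*Behavior at infinity.* Fix $0<t<T_1<T_*$ and use (8) with $R=|x|\to\infty$. Put $\xi=x/R$ and $m_S=Q_S[\tilde h(\cdot,0)](\xi)$ for $t\le S\le\frac12(t+T_1)$. We must show that $\tilde h(\xi,t)=m_t+o(1)$.

By (12), the minimizers in $m_S$ stay in a set bounded independently of $R$. Thus $|m_S|\le C$ and $m_S\ge m_t-C(S-t)$. The bound in $\mathcal X$ gives $|h-a_1|\le C\langle x\rangle^{3/2}$ on $[0,t]$. Lemma 2.1 therefore yields

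$$\tilde h(\xi,t)\le m_t+o(1),\qquad \tilde h(y,s)\ge-\frac{y^2}{2(T_1-s)}-o(1),$$

the latter uniformly for bounded $y$ and $0\le s\le t$.

Fix $S>t$, and take $m=m_S$ in (6). Then $P\le\tilde h$ at time $0$. Since $S<T_1$, also $P\le\tilde h$ at $y=\pm L$, for a large fixed $L$ and all large $R$. Lemmas 2.2 and 2.4 give $\tilde h(\xi,t)\ge m_S-o(1)$. Letting $S\downarrow t$ completes the proof. ∎

**Remark 4.1.** The inequality $a_1(x,0)\ge-x^2/2t-C(t)$ requires only $\mu_0\in L^2_{\rm loc}$. So there is no solution on any time interval if $\liminf(\rho*h_0)/x^2=-\infty$. An example is $\mu_0=-x\log\langle x\rangle$.

## 5. Proof of Theorem 1.4

A perturbation grows at the linear rate where it is small. To control it elsewhere, we need to know that its amplitude and its range of influence grow subexponentially. The exponents below are not optimized; for data in $L^2$, [LKQZ] gives a much better amplitude bound.

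**Proposition 5.1.** *Let $\|\mu_0\|_{\rm ul}\le A$. Then all derivatives of $\mu(t)$ are bounded for each $t>0$, and*

$$\|\mu(t)\|_\infty\le C(t^{-1/2}+t^{18}).$$

*The difference $w$ of two such solutions satisfies, for every $y\in\mathbf R$,*

$$\int e^{-2\langle x-y\rangle}w(x,t)^2dx\le e^{\Lambda(t)}\int e^{-2\langle x-y\rangle}w(x,0)^2dx,\qquad\Lambda(t)=C(1+t)^{25}.\tag{13}$$

*The constants depend only on $A$.*

*Proof.* The constant in Proposition 3.3 is uniform over the translates of $\mu_0$. So on bounded time intervals (9) holds with $\langle x\rangle$ replaced by $1$.

Let $T\ge5$ and $M=1+\sup_{1\le t\le T}\|\mu(t)\|_\infty<\infty$. On $[1,T]$ we have $|h_x|\le M$, $|h-a_1|\le M$ and $|\partial_ta_1|\le CM^2$. Let $\frac12\le\tau\le1$ and $2+\tau\le t\le T$. Rescale $h-h(x,t)$ by $(C_1M,\tau)$ at $(x,t)$. For a large absolute constant $C_1$, the result is bounded by $1$ on $\mathcal B$, and $\varepsilon\le M^{-4}$. The minimizers in $Q_\tau[h(t-\tau)](x)$ lie within distance $M$ of $x$. Proposition 2.5 therefore gives

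$$\|h(t)-Q_\tau h(t-\tau)\|_\infty\le CM^{2-1/18}.$$

The semigroup $Q$ is a contraction for the sup norm. Dividing $[2,t]$ into such steps, we obtain

$$\|h(t)-Q_{t-2}h(2)\|_\infty\le CTM^{2-1/18}\qquad(3\le t\le T).$$

The function $Q_{t-2}h(2)$ is Lipschitz in $(x,t)$, with a constant depending only on $A$. So for $5\le t\le T$, Proposition 2.7 applies with $\tau=1$ and $H=C_2TM^{2-1/18}$, if $C_2$ is large. We conclude that $M^2\le CTM^{2-1/18}$, that is, $M\le CT^{18}$.

Finally, (13) follows from (10) with $\Phi=\langle x-y\rangle$ and $p=C(t^{-1/2}+t^{18})^{1/3}$. ∎

The operators $\mathcal L_\pm$ generate analytic semigroups, so their growth bounds equal their spectral bounds. Moreover $\lambda\ge0$, because for $\phi\in C_c^\infty$ the adjoints send $n^{-1/2}\phi(x/n)$ to a sequence tending to $0$ in $L^2$.

For $\nu_0\in L^2$, the usual energy method, as in [BE], gives a solution $\psi_\pm+\nu$ with $\nu\in C_tL^2_x\cap L^2_{t,\rm loc}H^2_x$, $\nu(0)=\nu_0$ and $\|\nu(t)\|_2\le e^{Ct}\|\nu_0\|_2$. By uniqueness it is the solution of Theorem 1.3.

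**Lemma 5.2.** *For every $\delta>0$ there are $c,C>0$ such that, if $\nu_0\in L^2$ and $\|\nu_0\|_{\rm ul}\le ce^{-(\lambda+\delta)T}$, then*

$$\|\nu(T)\|_2\le Ce^{(\lambda+\delta)T}\|\nu_0\|_2 .$$

*Also, $\|\nu(t)-e^{t\mathcal L_\pm}\nu_0\|_2\le C_t\|\nu_0\|_2^2$ for all $\nu_0\in L^2$.*

*Proof.* Write $\mathcal L=\mathcal L_\pm$. Let $\mathcal Z=C_tL^2_x\cap L^2_tH^2_x$ on a time interval of length at most $\theta$. The energy estimate for $z_t=\mathcal Lz+F$ reads

$$\|z\|_{\mathcal Z}\le C_\theta\big(\|z(0)\|_2+\|F\|_{L^2_tH^{-2}_x}\big).\tag{14}$$

Since $\|(\nu^2)_x\|_{H^{-2}}\le C\|\nu\|_2^2$, this proves the second assertion.

For the first, fix $\theta$ with $\|e^{\theta\mathcal L}\|\le e^{(\lambda+\delta/2)\theta}$. Let $0<\kappa\le1$, and let $W=1$ or $W=1/\cosh\kappa(x-y)$. Then $f=W\nu$ solves $f_t=\mathcal Lf+F$, with

$$F=(W\mathcal LW^{-1}-\mathcal L)f-\tfrac12(\nu f)_x+\frac{W_x}{2W}\,\nu f .$$

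The operator in parentheses has order three, and its coefficients and their derivatives are $O(\kappa)$. Also $\|\nu f\|_2\le C\|\nu\|_{\rm ul}\|f\|_{H^1}$. As long as $\|\nu\|_{\rm ul}\le\kappa$, we thus have $\|F\|_{H^{-2}}\le C\kappa\|f\|_{H^2}$.

For small $\kappa$, (14) gives $\|f\|_{\mathcal Z}\le C\|f(0)\|_2$ on $[0,\theta]$. Applying (14) to $f-e^{t\mathcal L}f(0)$, we then get

$$\|f(\theta)\|_2\le(e^{(\lambda+\delta/2)\theta}+C\kappa)\|f(0)\|_2\le e^{(\lambda+\delta)\theta}\|f(0)\|_2 .$$

Fix such a $\kappa$. By iteration, $\|f(t)\|_2\le Ce^{(\lambda+\delta)t}\|f(0)\|_2$ as long as $\|\nu\|_{\rm ul}\le\kappa$. Taking the supremum over $y$ gives $\|\nu(t)\|_{\rm ul}\le C'e^{(\lambda+\delta)t}\|\nu_0\|_{\rm ul}$. If $c$ is small, continuity shows that $\|\nu\|_{\rm ul}<\kappa$ on $[0,T]$. The choice $W=1$ gives the assertion. ∎

*The upper bound.* Let $\mu_0=\psi+\nu_0$, $\delta>0$ and $T\ge1$. Call a cell $[j,j+1]$ *bad* if the $L^2$ norm of $\nu_0$ on it exceeds $ce^{-(\lambda+\delta)T}$. The number $n$ of bad cells satisfies $n\le Ce^{2(\lambda+\delta)T}$. Let $\bar\nu_0$ be $\nu_0$ set to zero on the bad cells, and let $\mu^+$ be the solution with initial condition $\psi_++\bar\nu_0$. By Lemma 5.2,

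$$\|\mu^+(T)-\psi_+\|_2\le Ce^{(\lambda+\delta)T}.$$

The initial conditions of $\mu$ and $\mu^+$ are bounded in $L^2_{\rm ul}$ uniformly in $T$. They differ only on the union $\Sigma$ of $(-\infty,0]$ and the bad cells. For each integer $d\ge0$, at most $3n+1$ cells in $[0,\infty)$ are at distance $d$ from $\Sigma$. Using both bounds of Proposition 5.1, we find

$$\|\mu(T)-\mu^+(T)\|^2_{L^2(0,\infty)}\le C(n+1)\sum_{d\ge0}\min\big(T^{36},e^{\Lambda(T)-2d}\big)\le C(n+1)T^{61}.$$

The negative half-line is treated in the same way. Hence

$$\|\mu(T)-\psi\|_2\le CT^{31}e^{(\lambda+\delta)T}\qquad(T\ge1),\tag{15}$$

and $\delta$ is arbitrary. If $\nu_0$ has compact support, call bad all cells meeting the support. Then $\bar\nu_0=0$ and $n$ is fixed, so the bound is $CT^{31}$.

*Generic equality.* For $\beta<\lambda$ and $m\in\mathbf N$, let

$$\mathcal F_{m,\beta}=\{\nu_0\in L^2:\ \|\mu(t)-\psi\|_2\le me^{\beta t}\text{ for all }t\ge1\}.$$

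This set is closed, by (13) and Fatou's lemma. Suppose that it contains the open ball of radius $r$ around some $\nu_0$. Let $f$ have compact support and $\|f\|_2<r$. Fix $N$, and consider

$$\nu_0+N^{-1/2}\sum_{i=1}^Nf(\cdot-y_i),$$

where $y_1<\dots<y_N$ are periods of $\psi_+$. Let $y_1$ and all the gaps tend to $+\infty$. These perturbations eventually lie in the ball.

After translation by $y_i$, the corresponding initial conditions converge in $L^2_{\rm loc}$ to $\psi_++N^{-1/2}f$, and they stay bounded in $L^2_{\rm ul}$. By (13), the translated solutions converge in $L^2_{\rm loc}$ to the solution $\psi_++\nu_N$ with this datum. Adding the contributions of the $N$ separated regions gives

$$N\|\nu_N(t)\|_2^2\le m^2e^{2\beta t}\qquad(t\ge1).$$

By Lemma 5.2, $\sqrt N\,\nu_N(t)\to e^{t\mathcal L_+}f$ as $N\to\infty$. Thus $\|e^{t\mathcal L_+}\|\le(m/r)e^{\beta t}$ for $t\ge1$. The same argument applies to $\mathcal L_-$, and we obtain $\lambda\le\beta$, a contradiction.

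So each $\mathcal F_{m,\beta}$ is nowhere dense. By Baire's theorem, the complement of their union over $m$ and rational $\beta<\lambda$ is a dense $G_\delta$ set. For $\nu_0$ in this set and every $\beta<\lambda$, the function $e^{-\beta t}\|\mu(t)-\psi\|_2$ is unbounded on $[1,\infty)$, while it is locally bounded by (15). The upper limit in Theorem 1.4 therefore equals $\lambda$. ∎
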